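\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\MeV}{{\rm MeV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{{\cal L}}
\newcommand{\bg}{\bar g}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{25mm}
\begin{center}
{\huge Strange Dibaryons in the Skyrme Model}

\vspace{5mm}

{\huge Beyond Order $1/N$}

\vspace{25mm}

{\large Abstract}
\end{center}

We study the rigid motions of an SU(2)-embedded soliton into strange
directions. For any baryon number and any non-exotic quantum numbers we derive
the mass formula in closed form through order $1/N^3$, and we prove a bound on
the remainder which is uniform in the kaon mass. We also bracket the exact
energies at $N=3$. With the parameters and the non-strange masses for which the
rigid oscillator approach binds the doubly strange $I=J=0$ dibaryon by
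$88\,\MeV$, the binding energy to all orders in $1/N$ is $41\pm2\,\MeV$. This
is $77\pm2\,\MeV$ less than the same model gives for the dineutron.

\vspace{2cm}
\end{titlepage}

Whether six quarks can form a stable state of strangeness $-2$ has been debated
since Jaffe found such a state, the $H$, in the bag model \cite{jaffe}. The
evidence now disfavors deep binding. A double hypernucleus limits the binding
energy to a few MeV \cite{nagara}, lattice QCD near the physical point finds
only a weak $\Lambda\Lambda$ attraction \cite{hal}, and a resonance has
recently been reported about $19\,\MeV$ above the $\Lambda\Lambda$ threshold
\cite{e42}. It is therefore worth asking whether the deep binding found in some
models belongs to the models themselves or to the approximations used to solve
them.

In the Skyrme model \cite{sky,wit}, strange dibaryons may be built on the
toroidal $B=2$ soliton, either by rotating it in SU(3) \cite{kss} or by binding
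kaons to it \cite{ck,tsw}. Klebanov and Westerberg \cite{kw} obtained an
analytic description from the rigid oscillator approach \cite{kk,wk}, in which
the rigid motions into strange directions are expanded in $1/N$, with $N$ the
number of colors. They found the mass formula to order $1/N$, and a binding
energy of $88\,\MeV$ for the state with $S=-2$ and $I=J=0$. Their formula has
since been extended to higher baryon numbers and heavier flavors, at the same
order \cite{hyper}.

It is also known that this formula is incomplete. A shift of the oscillator
frequency of order $1/N$ was deliberately dropped in \cite{wk}. Kopeliovich and
Shunderuk \cite{ks} compared the oscillator with the SU(3) rotator to first
order in $m_K^2$ and found a large discrepancy, which can be ascribed to
operator ordering. The review \cite{kop} concludes that the $1/N$ expansion
fails at $N=3$, because its parameter is $7/N$ or larger. It also asks for an
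analytic proof that the rotator energies become linear in $m_K$ for a heavy
kaon. The rotator itself was diagonalized numerically by Yabu and Ando
\cite{ya}, who also gave a formal expansion for strong symmetry breaking. Their
numerical method has been applied to multibaryons \cite{kss,ss,sato} and, for
$B=1$, to arbitrary $N$ \cite{ww}.

In this letter we treat the rigid problem analytically for all $N$, $B$ and
$m_K$. We reduce it to a recursion relation among positive numbers, which
generates the $1/N$ expansion to any order and bounds its remainder. We use it
to complete the order $1/N$ term and to calculate the next two orders. To our
knowledge these have not been obtained before at finite $m_K$. The expansion
comes out in a partly resummed form which is accurate at $N=3$, as we verify
with upper and lower bounds on the exact energies.

We begin with the collective Hamiltonian. Let $U_0$ be an SU(2)-embedded
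soliton of baryon number $B$, and take
$U=g(t)U_0(O(t)\vec x)g(t)^\dagger$, where $g\in{\rm SU}(3)$ and $O$ is a
spatial rotation. With $g^\dagger\dot g=\frac i2v_a\lambda_a$, the Lagrangian is
\begin{equation}
L=L_{\rm SU(2)}+\frac\Phi2\sum_{a=4}^7v_a^2+\frac{NB}{2\sqrt3}\,v_8
-\frac\Gamma2(m_K^2-m_\pi^2)\,x\ ,\qquad x=1-|g_{33}|^2\ .
\label{lag}
\end{equation}
The first term describes the two-flavor rigid body, and the constants $\Phi$ and
$\Gamma$ are of order $N$. In terms of the strange deviation $D$ of \cite{kw},
$x=\sin^2\sqrt{2D^\dagger D}$, and the Lagrangian used there is (\ref{lag})
truncated at order $1/N$.

We keep (\ref{lag}) intact and quantize it in the standard way \cite{guad,ya},
which preserves SU(3) at $m_K=m_\pi$. A wave function has isospin $I$ and
hypercharge $NB/3-s$ under left multiplication of $g$, where $s=-S$. It has
isospin $K$ and hypercharge $NB/3$ under right multiplication. The strange
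kinetic energy is $[C_2-K(K+1)-N^2B^2/12]/2\Phi$, where the Casimir operator
has eigenvalues $C_2(p,q)=(p^2+pq+q^2)/3+p+q$. From now on we set $p=2K$ and
$q=NB/2-K$. The lightest state with the given quantum numbers then has mass
\begin{equation}
M=M_{\rm SU(2)}+\frac{NB}{4\Phi}+\frac{\eps}{2\Phi}\ ,
\label{mass}
\end{equation}
where $M_{\rm SU(2)}$ is the two-flavor level of isospin $K$, and
$\eps=\eps(I,K,s)$ is the lowest eigenvalue of
\begin{equation}
h=\sL+\gamma x\ ,\qquad \sL=C_2-C_2(p,q)\ ,\qquad
\gamma=\Phi\Gamma(m_K^2-m_\pi^2)\geq0\ .
\end{equation}
The spin $J$ enters only through $M_{\rm SU(2)}$ and the allowed values of $K$.
We consider the non-exotic states, whose flavor can be carried by $NB$ quarks.
For these,
$$
\alpha=\tfrac s2+I-K\ ,\quad \beta=\tfrac s2-I+K\ ,\quad
m=I+K-\tfrac s2\ ,\quad n=\tfrac12(NB-s)-I
$$
are non-negative integers. It is convenient to define
\begin{equation}
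a=s+2\ ,\qquad d=2K+1\ ,\qquad w=m(\alpha+1)\ ,\qquad
\sigma=\tfrac12NB+K+3\ .
\label{defs}
\end{equation}

Our first task is to find a basis in which $\sL$ is simple. The monomial
$$
\psi_0=g_{11}^m\,g_{31}^\beta\,\bg_{23}^{\,\alpha}\,\bg_{33}^{\,n}
$$
has the required quantum numbers and is of highest weight under both isospins.
The same is true of the polynomials $\psi_0t^kz^l$ with $k\geq0$ and
$0\leq l\leq m$, where $t=|g_{33}|^2$ and $z=\bg_{22}\bg_{33}/g_{11}$. By the
Fierz identity, $C_2$ acts on a product of $p'$ factors $g$ and $q'$ factors
$\bg$ as $C_2(p',q')$ plus a sum over pairs of factors. In this sum
$g_{ij}g_{kl}$ is replaced by $g_{il}g_{kj}-g_{ij}g_{kl}$, and likewise for two
$\bg$'s, while $g_{ij}\bg_{kl}$ is replaced by $-\delta_{ik}\delta_{jl}$. Since
$\bg$ is the cofactor matrix of $g$, the only pairs which contribute here are
$$
g_{33}\bg_{33}\to-1\ ,\qquad g_{11}g_{33}\to-\bg_{22}\ ,\qquad
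\bg_{22}\bg_{33}\to-g_{11}\ .
$$
Suppressing the common factor $\psi_0$, we obtain
\begin{align*}
\sL\,t^kz^l={}&\left[k^2+kl+l^2+(p+q+2)k+(q+1)l\right]t^kz^l\\
&-(n+k+l)\left(k\,t^{k-1}z^l+l\,t^kz^{l-1}\right)-k(m-l)\,t^{k-1}z^{l+1}\ .
\end{align*}
In the variables $x=1-t$ and $y=1-z$ this is the differential operator
\begin{align*}
\sL={}&-x(1-x)\partial_x^2-y(1-y)\partial_y^2-y(2-x-y)\partial_x\partial_y\\
&+(\sigma x-a-my)\partial_x+\left[(\sigma-d)y-\alpha-1\right]\partial_y\ .
\end{align*}
Therefore, with $e_{jl}=j(j-1)+l(l-1)+jl-dl$,
\begin{align}
\sL\,x^jy^l={}&\left[\sigma(j+l)+e_{jl}\right]x^jy^l-j(j+2l+a-1)\,x^{j-1}y^l
\nonumber\\
&-l(l+\alpha)\,x^jy^{l-1}-j(m-l)\,x^{j-1}y^{l+1}\ .
\label{mono}
\end{align}
This action is triangular, with eigenvalues $\lambda_{jl}=\sigma(j+l)+e_{jl}$.

We also need the inner product. Up to hypercharge rotations, $g$ is a product
$V\,G(\nu)\,W$, where $V,W\in{\rm SU}(2)$ and $G(\nu)$ is a real rotation in the
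2--3 plane. Then $x=\sin^2\nu$, and the Haar measure is $2x\,dx\,dV dW$. Because
$G(\nu)$ commutes with ${\rm diag}(-2,1,1)$, the two isospin projections which
it connects must differ by $s/2$. This leaves $m+1$ radial functions $F_r(x)$,
$r=0,\dots,m$. Using $g_{11}=V_{11}W_{11}+\cos\nu\,V_{12}W_{21}$ and
$\zeta\equiv y/x=V_{11}W_{11}/g_{11}$, we may write the general wave function as
$\sum_rF_r(x)\chi_r$, where
\begin{align*}
\chi_r&=\binom mr\zeta^r(1-\zeta)^{m-r}\psi_0\\
&=\pm\binom mr V_{11}^{\alpha+r}V_{12}^{m-r}W_{11}^rW_{21}^{\beta+m-r}
\sin^s\nu\,\cos^{n+m-r}\nu\ .
\end{align*}
The $\chi_r$ are orthogonal. Since the average of $|V_{11}|^{2j}|V_{12}|^{2k}$
is $j!\,k!/(j+k+1)!$, the squared norm is proportional to
$\sum_r\int_0^1\rho_r|F_r|^2dx$, with
\begin{equation}
\rho_r(x)=\binom{\alpha+r}{r}\binom{\beta+m-r}{m-r}\,x^{a-1}(1-x)^{n+m-r}\ .
\label{weight}
\end{equation}
The monomial $x^jy^l$ has components $F_r=x^{j+l}b_l(r)$, where
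$b_l(r)=\binom rl/\binom ml$ lies between 0 and 1. The monomials span $x^m$
times every polynomial vector $F$, so they are complete.

In terms of the components, $\sL$ takes a form equivalent to the equations of
\cite{ya},\footnote{Its polynomial eigenfunctions are closely related to the
matrix valued spherical functions of \cite{gpt}.}
\begin{align}
(\sL F)_r={}&-x(1-x)F_r''+\left[(\sigma-r)x-a\right]F_r'
+\frac1x(\Delta_+F)_r+\frac{1-x}{x}(\Delta_-F)_r\ ,\label{radial}\\
(\Delta_+F)_r={}&(m-r)(\alpha+r+1)(F_r-F_{r+1})\ ,\qquad
(\Delta_-F)_r=r(d-r)(F_r-F_{r-1})\ .\nonumber
\end{align}
Indeed, (\ref{radial}) reproduces (\ref{mono}) by virtue of the identities
\begin{gather*}
r\,b_l=l\,b_l+(m-l)\,b_{l+1}\ ,\qquad
\Delta_-b_l=l(d-l)\,b_l-l(m-l)\,b_{l+1}\ ,\\
(\Delta_++\Delta_-)\,b_l=l(l+a-1)\,b_l-l(l+\alpha)\,b_{l-1}\ .
\end{gather*}
Integrating and summing by parts, we find for real $F$
\begin{equation}
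(F,\sL F)=\sum_r\int_0^1\!dx\,\rho_r\left[x(1-x)F_r'^{\,2}
+\frac{(m-r)(\alpha+r+1)}{x}(F_{r+1}-F_r)^2\right].
\label{form}
\end{equation}
The sets $x=0$ and $x=1$ have codimension at least two in SU(3), so finiteness of
the norm and of (\ref{form}) is the only boundary condition. Replacing each
$F_r$ by $|F_r|$ preserves the norm and the potential energy, and cannot
increase (\ref{form}). Hence $h$ has a ground state $F^*$ with non-negative
components.

Let us now include the symmetry breaking. Most of its effect is to multiply the
wave function by $e^{-\kappa x}$, where $\kappa^2+\sigma\kappa=\gamma$. We
therefore introduce
\begin{equation}
R=\sqrt{\sigma^2+4\gamma}\ ,\qquad \kappa=\frac{R-\sigma}{2}\ ,\qquad
u=\frac\kappa R\ ,\qquad \eps=a\kappa+\eta\ .
\label{R}
\end{equation}
Note that $R>NB/2$ and $0\leq u<1/2$ for every $m_K$. Substitution in
(\ref{radial}) gives the exact identity
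\begin{equation}
e^{\kappa x}\,h\,e^{-\kappa x}=a\kappa+
\left[\sL+2\kappa x(1-x)\frac{d}{dx}\right]+\kappa rx+\kappa^2x^2\ .
\label{conj}
\end{equation}
The operator in brackets has the quadratic form (\ref{form}) with $\rho_r$
replaced by $e^{-2\kappa x}\rho_r$. It is non-negative, as are the last two
terms, so $\eta\geq0$. For an upper bound we use the trial function
$F_r=e^{-\kappa x}$. Each weight $e^{-2\kappa x}\rho_r$ equals
$x^{a-1}e^{-(2\kappa+n)x}$ times a non-increasing function on $x>0$. Its
normalized $j$th moment is thus at most $(a)_j/(2\kappa+n)^j$, where
$(a)_j=a(a+1)\cdots(a+j-1)$. For all $N$ and all $\gamma>0$ we conclude that
\begin{equation}
0\ \leq\ \eps-a\kappa\ \leq\ \frac{ma\kappa}{2\kappa+n}
+\frac{a(a+1)\kappa^2}{(2\kappa+n)^2}\ \leq\ \bar\eta\equiv\frac{a(2m+a+1)}4\ .
\label{bounds}
\end{equation}
In particular, $M=\frac12(s+2)\sqrt{\Gamma/\Phi}\;m_K+O(1)$ as $m_K\to\infty$ at
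fixed $N$. For the non-exotic states of the rigid rotator, this is the proof
requested in \cite{kop}.

To calculate $\eta$ we take moments of the non-negative ground state, an idea
borrowed from Handy and Bessis \cite{hb}. Define
$$
\langle f\rangle=\frac{(F^*,e^{-\kappa x}f)}{(F^*,e^{-\kappa x})}\ ,\qquad
X_{jl}=R^{j+l}\langle x^jy^l\rangle\ .
$$
This is an average over a probability distribution in $x$ and $r$, so that
$X_{00}=1$ and $0\leq X_{jl}\leq X_{j+l,0}$. Because $h$ is hermitian, the
average of (\ref{conj}) acting on $f$ equals $\eps\langle f\rangle$. Taking
$f=x^jy^l$, and using (\ref{mono}) and the formula for $r\,b_l$, we find the
exact relations
\begin{align}
&(j+l)X_{jl}-j(j+2l+a-1)X_{j-1,l}-l(l+\alpha)X_{j,l-1}=\frac{Z_{jl}}R\ ,
\label{rec}\\
&Z_{jl}=(\eta-e_{jl})X_{jl}+(m-l)\left(jX_{j-1,l+1}-uX_{j,l+1}\right)
+u(2j+l)X_{j+1,l}-u^2X_{j+2,l}\ .\nonumber
\end{align}
The case $j=l=0$ gives the energy,
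\begin{equation}
\eta=u\,mX_{01}+u^2X_{20}\ .
\label{eta}
\end{equation}

Before iterating (\ref{rec}) we must show that the $X_{jl}$ stay bounded as $R$
grows. The inequality $2j\kappa x-\kappa^2x^2\leq j^2$ implies
$2juX_{j+1,0}-u^2X_{j+2,0}\leq j^2X_{j0}$. Together with
$X_{j-1,1}\leq X_{j0}$, this gives $Z_{j0}\leq(\eta+jm+j)X_{j0}$. Thus, for
$j\geq1$,
$$
\left(1-\frac{\bar\eta+m+1}{R}\right)X_{j0}\leq(j+a-1)X_{j-1,0}\ .
$$
It follows that $X_{jl}\leq2^{j+l}(a)_{j+l}$ whenever $R\geq2(\bar\eta+m+1)$.
Every $Z_{jl}$ is then bounded independently of $N$, $B$ and $m_K$. The left side
of (\ref{rec}) is triangular, so it determines each $X_{jl}$ up to $O(1/R)$.
More generally, if all the $X_{jl}$ are known up to $O(R^{-k})$, then so are
$\eta$ and the $Z_{jl}$, and (\ref{rec}) returns the $X_{jl}$ up to
$O(R^{-k-1})$. By induction, $X_{jl}$ and $\eta$ have asymptotic expansions
$\sum_kX^{(k)}_{jl}R^{-k}$ and $\sum_k\eta_kR^{-k}$ to all orders. Their
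coefficients are polynomials in $u$, and their remainders are uniform in $N$, $B$
and $m_K$.

At lowest order the solution of (\ref{rec}) is
$$
X^{(0)}_{jl}=(\alpha+1)_l\,(a+l)_j\ ,
$$
as follows from $j(j+2l+a-1)+l(l+a-1)=k(k+a-1)$, where now $k=j+l$. Inserting
this on the right side and using $(m-l)(\alpha+1+l)=w+l(d-a-l)$, we have
$$
Z^{(0)}_{jl}=(1-u)X^{(0)}_{jl}\Bigl\{\tau_{jl}+k\left[(2a+k+1)u-k+1\right]\Bigr\}\ ,
\qquad \tau_{jl}=ld+\frac{j(w+ld)}{a+l}\ .
$$
The left side of (\ref{rec}) maps $X^{(0)}_{jl}\tau_{jl}$ to itself, and it maps
$X^{(0)}_{jl}f(k)$ to $k[f(k)-f(k-1)]X^{(0)}_{jl}$. Hence
$$
X^{(1)}_{jl}=(1-u)X^{(0)}_{jl}\Bigl\{\tau_{jl}
+\frac k2\left[(4a+k+3)u-k+1\right]\Bigr\}\ .
$$
At the next order only three moments are needed. They are
$X^{(2)}_{01}=Z^{(1)}_{01}$, $X^{(2)}_{10}=Z^{(1)}_{10}$ and
$X^{(2)}_{20}=(a+1)X^{(2)}_{10}+\frac12Z^{(1)}_{20}$. Substituting $X^{(0)}$ and
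$X^{(1)}$ gives
\begin{align*}
\frac{mX^{(2)}_{01}}{1-u}={}&w\Bigl\{(1-2u)d^2+u\left[5a+7-(8a+11)u\right]d
+u(2-3u)w+(a+1)P_1\Bigr\}\ ,\\
\frac{X^{(2)}_{10}}{1-u}={}&(1-2u)wd+(a+1)u(7-11u)w+a(a+1)P_1\ ,\\
\frac{X^{(2)}_{20}}{1-u}={}&(1-u)w(w+d)+2(a+1)(1-2u)wd\\
&-(a+1)\left[3-(18a+27)u+(26a+32)u^2\right]w+a(a+1)P_2\ ,
\end{align*}
where
\begin{align*}
P_1&=-2u\left[1-(5a+8)u+(7a+9)u^2\right]\ ,\\
P_2&=1-(12a+19)u+(24a^2+82a+70)u^2-(32a^2+86a+60)u^3\ .
\end{align*}

Collecting these results in (\ref{eta}), we arrive at the mass formula
\begin{equation}
M=M_{\rm SU(2)}+\frac{NB}{4\Phi}+\frac1{2\Phi}\left(a\kappa+\eta_0
+\frac{\eta_1}R+\frac{\eta_2}{R^2}+E\right),\qquad |E|\leq\frac{C}{R^3}\ ,
\label{main}
\end{equation}
where, in the notation of (\ref{defs}) and (\ref{R}),
\begin{align}
\eta_0={}&uw+a(a+1)u^2\ ,\nonumber\\
\eta_1={}&u(1-u)\Bigl\{wd+4(a+1)uw+a(a+1)u\left[(4a+5)u-1\right]\Bigr\}\ ,
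\label{coef}\\
\eta_2={}&u(1-u)\Bigl\{(1-2u)wd^2+u\left[7a+10-(12a+16)u\right]wd+u(3-4u)w^2
\nonumber\\
&\qquad\quad-(a+1)u\left[5-(28a+43)u+(40a+50)u^2\right]w+a(a+1)uP_2\Bigr\}\ .
\nonumber
\end{align}
The constant $C$ depends only on $I$, $K$ and $s$. (The bounded range of $R$
which we excluded above is covered by (\ref{bounds}).) Since $\Phi$, $\kappa$
and $R$ are of order $N$, the terms $\eta_0$, $\eta_1$ and $\eta_2$ enter the
mass at orders $1/N$, $1/N^2$ and $1/N^3$, and the error is of order $1/N^4$.

There are three useful checks on (\ref{coef}). To first order in $\gamma$, eq.\
(\ref{mono}) gives $\eps=\gamma[a+w/(\sigma-d)]/\sigma$. This reproduces the
octet and decuplet strangeness contents listed in \cite{kop}, and its expansion
in $1/\sigma$ agrees with (\ref{main}). Next, for the formal values $w=0$,
$a=1/2$, $\sigma=1$, the operator $h$ reduces to that of Mathieu's equation. Our
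formula then gives
$4\eps=2\gamma^{1/2}-\frac14-\frac1{32}\gamma^{-1/2}-\frac3{256}\gamma^{-1}+\dots$,
which is the known expansion \cite{dlmf}. Finally, if we formally set
$\alpha+1=a$ and $m=d$, then (\ref{mono}) restricted to $y=x$ becomes the $m=0$
problem with $\sigma$ replaced by $\sigma-d$. The series with $w=ad$ must
therefore equal the shifted series with $w=0$. Using
$\partial_\sigma R=1-2u$ and $\partial_\sigma u=-2u(1-u)/R$, one finds that it
does.

To compare with the rigid oscillator, we expand (\ref{main}) strictly in $1/N$.
Let $\mu=\sqrt{1+16\gamma/N^2B^2}$, and let
$\omega,\bar\omega=NB(\mu\mp1)/8\Phi$ be the oscillator frequencies. Up to terms
of order $1/N$ we have $u=(\mu-1)/2\mu$ and $\kappa=2\Phi\omega-(K+3)u$. With
$T=s/2$, it follows that
\begin{align}
M={}&M_{\rm SU(2)}+s\,\omega+\frac u{2\Phi}\Bigl[I(I+1)-K(K+1)-(1-4u)T(T+1)\Bigr]
\nonumber\\
&+\omega+\bar\omega-\frac{3(s+2)}{8\Phi}\left(1-\frac1{\mu^2}\right)+O(N^{-2})\ .
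\label{strict}
\end{align}
The first line is precisely the mass formula of \cite{wk,kw}. The second contains
the zero-point energy and the missing term of order $1/N$, now for any kaon mass.
To first order in $m_K^2-m_\pi^2$ and for $B=1$, this term becomes
$-6(s+2)\Gamma(m_K^2-m_\pi^2)/N^2$. That is the correction proposed by Klebanov
and Kopeliovich, as reported in \cite{kop}.

We are now ready to return to the dibaryon. As input we use the constants of
\cite{kw}, where the subscript is the baryon number:
\begin{gather*}
\Phi_1=0.00186/\MeV\ ,\qquad\Gamma_1=0.00398/\MeV\ ,\qquad
\Omega_1=0.00514/\MeV\ ,\\
\Phi_2=0.0038/\MeV\ ,\qquad\Gamma_2=0.0079/\MeV\ ,\qquad
\Omega_2=0.0106/\MeV\ .
\end{gather*}
Here $\Omega$ is the isospin moment of inertia, and the classical binding energy
of the torus is $66\,\MeV$. For $m_K=495\,\MeV$ and $m_\pi=138\,\MeV$ we have
$\gamma_1=1.67289$ and $\gamma_2=6.78395$. Four states are involved. The nucleon
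and the $\Lambda$ have $(I,K,s)=(\frac12,\frac12,0)$ and $(0,\frac12,1)$. The
$J=0$ dineutron and the strange dibaryon have $(1,1,0)$ and $(0,1,2)$.

In \cite{kw} the zero-point energy is discarded, so that every non-strange state
keeps its two-flavor mass. We adopt the same prescription, which means
$M=M_{\rm SU(2)}+[\eps(I,K,s)-\eps(K,K,0)]/2\Phi$. The dineutron is then bound by
$66\,\MeV+3/(4\Omega_1)-1/\Omega_2=117.6\,\MeV$, and the binding energy of the
strange dibaryon is
\begin{equation}
2m_\Lambda-M=117.6\,\MeV-\delta\ ,\qquad
\delta=\frac{\eps_{\rm dib}-\eps_{\rm nn}}{2\Phi_2}
-\frac{\eps_\Lambda-\eps_{\rm n}}{\Phi_1}\ .
\label{delta}
\end{equation}
The result of \cite{kw} corresponds to $\delta\approx30\,\MeV$. Including the last
term of (\ref{strict}) would raise this to about $184\,\MeV$, so the strict
expansion is indeed unreliable at $N=3$. The form (\ref{main}) behaves much
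better, because the large shift $K+3$ is kept inside $\sigma$, and $u$ is only
$0.056$ for $B=1$ and $0.099$ for $B=2$. Its terms are listed in Table 1. Adding
them one at a time gives binding energies of $60$, $48$, $43$ and $42\,\MeV$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cccc}
 & nucleon & $\Lambda$ & dineutron & dibaryon\\ \hline
$\sigma,\ d,\ a,\ w$ & $5,2,2,1$ & $5,2,3,0$ & $7,3,2,2$ & $7,3,4,0$\\ \hline
$a\kappa$ & 0.6295 & 0.9443 & 1.7256 & 3.4512\\
$\eta_0$ & 0.0747 & 0.0375 & 0.2564 & 0.1955\\
$\eta_1/R$ & 0.0242 & $-0.0003$ & 0.0872 & 0.0217\\
$\eta_2/R^2$ & 0.0100 & $-0.0006$ & 0.0342 & 0.0026\\ \hline
$x_{00}$ & $7/15$ & $3/5$ & $5/14$ & $4/7$\\
$x_{11}$ & $141/280$ & $19/35$ & $136/315$ & $34/63$\\
$x_{22}$ & $7/12$ & & $1/2$ & \\
$x_{01}$ & $\sqrt{2/75}$ & $1/5$ & $\sqrt{3/196}$ & $\sqrt{3/98}$\\
$x_{02}$ & $\sqrt{1/45}$ & & $\sqrt{3/140}$ & \\
$x_{12}$ & $-\sqrt{1/480}$ & & $-\sqrt{1/1260}$ & \\
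$\Xi_{11}$ & 0.0462 & 0.0510 & 0.0363 & 0.0432\\
$\Xi_{22}$ & 0.0402 & & 0.0395 & \\
$\Xi_{12}$ & 0.0122 & & 0.0102 & \\
$\lambda_*$ & 9 & 12 & 10 & 16\\ \hline
$\eps_-$ & 0.7459 & 0.9809 & 2.1221 & 3.6695\\
$\eps_+$ & 0.7462 & 0.9811 & 2.1368 & 3.6749
\end{tabular}
\end{center}
\caption{The terms of the mass formula at $N=3$, the matrix elements entering the
bounds, and the bounds $\eps_-\leq\eps\leq\eps_+$, rounded outward.}
\end{table}

An asymptotic series does not by itself fix the error at $N=3$, so we also
bracket the eigenvalues directly, by the partitioning method \cite{lowdin}. Let
$P$ project onto the polynomials of degree at most one, and let $Q=1-P$. By
(\ref{mono}), the range of $P$ is spanned by
$$
\phi_0=1\ ,\qquad \phi_1=x-\frac{my}d-\frac{a-w/d}\sigma\ ,\qquad
\phi_2=my-\frac w{\sigma-d}\ .
$$
These are eigenfunctions of $\sL$ with eigenvalues $0$, $\sigma$ and $\sigma-d$,
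and $\phi_2$ is absent when $m=0$. The components of $my$ are $rx$, so all matrix
elements between the normalized $\phi_i$ are beta integrals with the weights
(\ref{weight}). Table 1 gives those of $x$ and of $\Xi=PxQxP=Px^2P-(PxP)^2$.

The lowest eigenvalue $\eps_+$ of the $2\times2$ or $3\times3$ matrix $PhP$ is an
upper bound on $\eps$. For a lower bound, note that $QhQ\geq\lambda_*$ on the
range of $Q$, where $\lambda_*$ is the least $\lambda_{jl}$ with $j+l\geq2$. In
all four cases $\lambda_*>\eps_+$. Eliminating the $Q$ component of the ground
state shows that $\eps$ is an eigenvalue of
$$
PhP-\gamma^2PxQ\,(QhQ-\eps)^{-1}QxP\ \geq\
PhP-\frac{\gamma^2\,\Xi}{\lambda_*-\eps_+}\ .
$$
The matrix $\Xi$ annihilates $\phi_0$. Its row sums show that its norm is less
than $\xi=0.06$ for $B=1$ and less than $\xi=0.05$ for $B=2$. Hence
$\eps\geq\eps_-$, the lowest eigenvalue of the matrix obtained from $PhP$ by
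subtracting $\gamma^2\xi/(\lambda_*-\eps_+)$ from the diagonal entries for
$\phi_1$ and $\phi_2$. Inserting the last two rows of Table 1 in (\ref{delta}),
we find
\begin{equation}
75\,\MeV<\delta<79\,\MeV\ ,\qquad 39\,\MeV<2m_\Lambda-M<43\,\MeV\ .
\label{final}
\end{equation}
These intervals include all orders in $1/N$ and in $m_K$, and they contain the
value given by (\ref{main}). They treat the input constants as exact; the
rounding of those constants adds an uncertainty of a few MeV.

What do these numbers imply for the physical dibaryon? Equations (\ref{main}) and
(\ref{final}) are statements about the rigid motions only. Deformations of the
soliton change the kaon frequency already at order $N^0$, and their quantum
fluctuations contribute to the higher orders. We have not calculated these
effects, nor have we considered the flavor singlet built on the SO(3) soliton.
The absolute binding energy also depends on the prescription for the zero-point
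energy, and vacuum effects have long been suspected of unbinding this state
\cite{tsw}.

The quantity $\delta$ is more secure. Like the differences of binding energies
used for hypernuclei in \cite{hyper}, it is independent of the classical masses
and of any subtraction which does not depend on strangeness. One may object that
the rigid model gives too small a $\Lambda$--nucleon splitting, $63\,\MeV$
according to Table 1. If we multiply $\gamma_1$ and $\gamma_2$ by $2.6$, the same
bounds place this splitting between $171$ and $175\,\MeV$, close to its observed
value, and they give $\delta>115\,\MeV$. For both choices the strange dibaryon is
far less bound than the dineutron, which in nature is not bound at all. If the
omitted modes mainly supply an energy independent of strangeness, the doubly
strange state of the torus therefore lies well above the $\Lambda\Lambda$
threshold.

\end{document}
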